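\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\promise}[4]{\begin{center}\begin{tabular}{|r p{12.5cm}|}\hline
\multicolumn{2}{|l|}{#1}\\ \textit{Input:}&#2\\ \textit{YES:}&#3\\
\textit{NO:}&#4\\ \hline\end{tabular}\end{center}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\bits}{\{0,1\}}
\newcommand{\rv}[1]{\boldsymbol{#1}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\PT}{\mathsf P}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\QD}{\mathsf{QD}}
\newcommand{\PQD}{\mathsf{PQD}}
\newcommand{\CAPP}{\mathsf{CAPP}}
\newcommand{\GapSAT}{\mathsf{GapSAT}}

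\begin{document}
\title{\bf Exact thresholds for the\\ quantified derandomization of formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantified derandomization asks for the majority value of a formula that
takes the other value on at most $2^{n^\beta}$ of its $2^n$ inputs. For
every $0<\beta<1$ we determine the size exponent at which this task becomes
as hard as ordinary derandomization. For De Morgan formulas it is
$2-\beta$. Below it, the task is solvable in polynomial time. Above it, the
one-sided task is equivalent to the one-sided derandomization of formulas
of arbitrary size. For small $\beta$, all exponents between 2 and 3 had
been open. For probabilistic formulas the exponent is $2-2\beta$, which
closes a gap in work of Chen, Jin and Williams. For branching programs it
is~1. The main tool is an explicit linear disperser whose matrices, all
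seeds taken together, have an almost linear number of nonzero entries.
\end{abstract}

\section{Introduction}

Unless said otherwise, a {\em formula} is a De Morgan formula: a binary
tree of $\wedge$- and $\vee$-gates with literals at the leaves, or a
constant. Its {\em size} is the number of literals, and $L(f)$ is the least
size of a formula for the function $f$. A {\em $B_2$-formula} may use all
binary gates. The size of a branching program is its number of query nodes.
Strings in $\bits^n$ are also row vectors over $\F_2$. We write $|z|$ for
Hamming weight, $\dist(u,v)$ for {\em relative} Hamming distance, and
$\mu(A):=|A|/2^m$ for the density of $A\subseteq\bits^m$.

Lists may have repetitions, and random members of a list are uniformly
distributed. Random variables are boldface, logarithms have base 2, and
constants in exponents are rational. Reductions are polynomial-time
many-one reductions between promise problems.

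\subsection{Do rare errors make derandomization easier?}

The basic derandomization problem for formulas is
\promise{$\CAPP$}{a formula $F$.}{$F$ accepts at least $3/4$ of its
inputs.}{$F$ accepts at most $1/4$ of its inputs.}
Its one-sided version $\GapSAT$ asks to tell formulas that accept at least
half of their inputs from unsatisfiable ones. Both problems are conjectured
to be in $\PT$. A proof would be a breakthrough: already $\GapSAT\in\PT$
implies that for every $c$ some problem in $\NP$ has no formulas of
size~$n^c$~\cite{mw}.

Goldreich and Wigderson~\cite{gw} proposed to start with devices that err
extremely rarely. For functions $s,k$ with $k(n)\le n-2$ for large $n$,
the {\em quantified derandomization} problem is
\promise{$\QD[s,k]$}{a formula $F$ in $n$ variables of size $\le s(n)$,
with $n$ in unary.}{$F$ rejects at most $2^{k(n)}$ inputs.}{$F$ accepts at
most $2^{k(n)}$ inputs.}
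We disregard the finitely many $n$ with $k(n)>n-2$. In the one-sided
version $\QD_1[s,k]$ the NO instances are the unsatisfiable formulas. An
algorithm that finds an accepted input of each YES instance solves this
version.

For small $s$ and $k$ there are unconditional algorithms. For large $s$ and
$k$, error reduction shows that the relaxed problem is as hard as the
original one. The aim of the program is to locate the point where the
first regime turns into the second. It has been pursued for constant depth
circuits~\cite{gw}, threshold circuits~\cite{ct}, formulas~\cite{cjw} and
other models; Tell's monograph~\cite{tell} surveys the results. Typically,
a gap remains between the two regimes.

\subsection{Thresholds for formulas}

The best known results for formulas concern a more generous model. A {\em
probabilistic formula} of size $s$ is a list of formulas of size $\le s$.
It {\em accepts} (resp.\ {\em rejects}) $x$ if at least $2/3$ of its
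members do. Let $\PQD[s,k]$ be $\QD[s,k]$ for probabilistic formulas. In
this notation, Chen, Jin and Williams proved:

\begin{theorem}[\cite{cjw}]\label{thm:cjw}
Let $0<\beta<1$ and $\epsilon>0$.
\begin{enumerate}\itemsep=0pt
\item[(a)] $\PQD[n^{2-2\beta-\epsilon},n^\beta]\in\PT$.
\item[(b)] If $\PQD[n^{2-\beta+\epsilon},n^\beta]\in\PT$, then
$\CAPP\in\PT$.
\end{enumerate}
\end{theorem}

The two bounds meet only in the limit $\beta\to0$. For ordinary formulas
the gap is far larger. Part (a) applies to them, but part (b) does not:
error reduction uses a seeded extractor, and while a probabilistic formula
picks one seed at random, an ordinary formula has to try them all. There
are linear extractors with roughly $n$ seeds~\cite{su}, and a parity of $n$
bits costs about $n^2$ leaves. This gives hardness at size
$n^{3+\epsilon}$. For small $\beta$ we know of no better bound in the
literature, so the whole range from quadratic to cubic size was open.

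The cubic bound is not an accident. For small $\beta$, every linear
extractor with short output needs almost $n$ seeds, and most of these need
parities of almost $n$ bits (Remark~\ref{rem:samplers}).

\subsection{Dispersers of small total weight}

For one-sided error it suffices that {\em some} seed is good. This allows
to mix a few expensive seeds with many cheap ones.

\begin{definition}
The {\em weight} $w(E)$ of a binary matrix $E$ is the largest number of
ones in a column. A list $\mathcal E$ of binary $n\times m$ matrices is an
{\em $(n,m,k)$-disperser} if for every $A\subseteq\bits^m$ with
$\mu(A)\ge1/2$,
$$
\big|\{x\in\bits^n\mid xE\notin A\text{ for all }E\in\mathcal E\}\big|\le2^k.
$$
Its {\em total weight} is $\sum_{E\in\mathcal E}w(E)$.
\end{definition}

A disperser must read all but $k$ of its input bits, so its total weight is
at least $(n-k)/m$. We come close to this bound.

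\begin{theorem}\label{thm:disp}
For all $0<\beta<1$ and $\epsilon>0$ there are $\gamma>0$ and an algorithm
that, given a large enough $n$ and $m\le n^\gamma$, computes in time
$n^{O(1)}$ an $(n,m,n^\beta)$-disperser $\mathcal E$ with
$$
\sum_{E\in\mathcal E}w(E)\le n^{1+\epsilon}\qquad\text{and}\qquad
\max_{E\in\mathcal E}w(E)\le n^{1-\beta+\epsilon}.
$$
\end{theorem}

The idea is as follows. For each distance scale $d$ we compute a {\em
sketch} of $x$, consisting of about $d$ parities of about $n/d$ bits each.
Strings at distance about $d$ have sketches that are relatively far apart.
We arrange each sketch as a grid of constant dimension and run an ordinary
sampler on each axis-parallel line. If all samples miss $A$, then all lines
lie in one small set. This forces each sketch to be determined,
approximately, by its values on a small subgrid. Approximate knowledge of
all sketches locates $x$ within a small Hamming ball, so there are few
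such~$x$.

Lines and subgrids are the basis of the hitting set generator of Miltersen
and Vinodchandran~\cite{mv}. They take a low degree extension to get exact
reconstruction. That extension is too dense for us, and the sketches
replace it. Treating each scale of distances by its own sparse matrix is an
idea from the {\em range detectors} of G\'al et al.~\cite{ghkpv}.

\subsection{This work}

Our main result locates the threshold for ordinary formulas, for every
$\beta$.

\begin{theorem}\label{thm:main}
Let $0<\beta<1$ and $\epsilon>0$.
\begin{enumerate}\itemsep=0pt
\item[(a)] $\QD[n^{2-\beta-\epsilon},n^\beta]\in\PT$.
\item[(b)] $\QD_1[n^{2-\beta+\epsilon},n^\beta]$ and $\GapSAT$ reduce to
each other.
\end{enumerate}
\end{theorem}

Both sides are new. Part (a), proved in Section~\ref{sec:below}, raises the
exponent of the algorithm from $2-2\beta$ to $2-\beta$. Part (b) reaches the
size bound of Theorem~\ref{thm:cjw}~(b) without randomness in the formula.
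Section~\ref{sec:above} derives it from Theorem~\ref{thm:disp}, which is
proved in Section~\ref{sec:disp}.

The algorithm in (a) is black-box: it evaluates the formula on a list of
inputs that depends only on $n$. A black-box algorithm above the threshold
would put even the two-sided problem $\CAPP$ in $\PT$
(Corollary~\ref{cor:black}).

For probabilistic formulas it is the algorithm of Theorem~\ref{thm:cjw}
that has the right exponent. We begin with this simpler result in
Section~\ref{sec:easy}.

\begin{theorem}\label{thm:prob}
For all $0<\beta<1$ and $\epsilon>0$, $\CAPP$ reduces to
$\PQD[n^{2-2\beta+\epsilon},n^\beta]$.
\end{theorem}

Finally, consider models that compute parity in linear size. A device of
size less than $n-n^\beta$ ignores more than $n^\beta$ variables, so it is
constant if it has at most $2^{n^\beta}$ exceptional inputs.
Section~\ref{sec:above} shows that hardness sets in right after this
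trivial range.

\begin{theorem}\label{thm:bp}
For $B_2$-formulas, and likewise for branching programs, the analogues of
$\QD_1[n^{1+\epsilon},n^\beta]$ and $\GapSAT$ reduce to each other, for all
$0<\beta<1$ and $\epsilon>0$.
\end{theorem}

\section{An easy case: probabilistic formulas}\label{sec:easy}

A probabilistic formula pays only for the heaviest seed. We therefore want
a sampler all of whose matrices are light. It will also serve as a
component of our disperser.

\begin{proposition}\label{prop:samp}
For all $0<\beta<1$ and $\epsilon>0$ there are $\gamma>0$ and an algorithm
that, given a large enough $n$ and $m\le n^\gamma$, computes in time
$n^{O(1)}$ a list of $n\times m$ matrices of weight
$\le n^{1-\beta+\epsilon}$ with the following property. For every
$A\subseteq\bits^m$, all but at most $2^{n^\beta}$ strings $x\in\bits^n$
satisfy
$$
\big|\Pr[x\rv E\in A]-\mu(A)\big|\le1/12,
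$$
where $\rv E$ is a random member of the list.
\end{proposition}

Extractors made of sparse parities are studied in~\cite{bg,cl}. We need
polynomially many seeds, and get them by running Trevisan's extractor on a
code that is only approximately list decodable, an idea found in~\cite{dt}.
The code comes from the {\em distinguishers} of Atserias and M\"uller.

\begin{lemma}[\cite{am}]\label{lem:am}
Let $0<\theta<1$. In time $n^{O(1)}$ one can compute an $n\times N_0$
matrix $D_0$ of weight $O(n^\theta)$, with $N_0\le n^7$, such that
$|zD_0|\ge N_0/8$ whenever $|z|\ge n^{1-\theta}$.
\end{lemma}

We amplify the distance in the manner of Naor and Naor~\cite{nn}.

\begin{lemma}\label{lem:amp}
There is a constant $a\ge2$ such that for $0<\theta<1$ and large $n$ one
can compute in time $n^{O(1)}$ an $n\times N$ matrix $D$ of weight
$O(n^\theta\log n)$, where $N$ is a power of 2 with $n\le N\le n^a$, such
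that $|zD|\ge(1-1/n)N/2$ whenever $|z|\ge n^{1-\theta}$.
\end{lemma}

\begin{proof}
Add zero columns to $D_0$ until the number of columns is a power of 4.
Identify the columns with the vertices of an explicit expander whose degree
is a constant power of 2. If $|z|\ge n^{1-\theta}$, then at least $1/32$ of
the columns have inner product 1 with $z$. For a suitable $t$ with
$\log n\le t\le O(\log n)$, a random walk through $t$ vertices misses these
columns with probability $\le1/n$ (see~\cite{hlw}).

For each walk and each subset of its $t$ steps, let $D$ have as a column
the sum of the columns visited in these steps. If the walk does not miss,
then exactly half of the subsets give inner product 1 with $z$. The bounds
on $N$ and on the weight are immediate.
\end{proof}

For $y\in\bits^N$ and $I=(i_1,\ldots,i_m)\in[N]^m$ write
$y_I:=y_{i_1}\cdots y_{i_m}$. The next lemma is Trevisan's analysis of the
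Nisan--Wigderson generator, for designs with sets of size $\log N$ and
intersections of size $\le\delta\log N$.

\begin{lemma}[\cite{nw,tre}]\label{lem:nw}
Let $0<\delta<1$. Given a large power of two $N$ and $m\le N^\delta$, one
can compute in time $N^{O(1)}$ a list of tuples in $[N]^m$ whose random
member $\rv I$ satisfies the following. For every $A\subseteq\bits^m$ there
is $P\subseteq\bits^N$ with $|P|\le2^{2mN^\delta}$ such that each
$y\in\bits^N$ with $|\Pr[y_{\rv I}\in A]-\mu(A)|>1/12$ has
$\dist(y,p)\le1/2-1/(12m)$ for some $p\in P$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:samp}]
We may assume $\epsilon<\beta$. Take $D$ from Lemma~\ref{lem:amp} with
$\theta:=1-\beta+\epsilon/2$, and put $\gamma:=\delta:=\beta/(2a)$. Then
$m\le n^{\beta/4}$ and $m\le N^\delta\le n^{\beta/2}$. For each tuple $I$
from Lemma~\ref{lem:nw} list the matrix of $x\mapsto(xD)_I$. Its columns
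are columns of $D$, so its weight is $\le n^{1-\beta+\epsilon}$ for
large~$n$.

Fix $A$, and let $P$ be as in Lemma~\ref{lem:nw}. Each $x$ that violates
the claimed inequality belongs, for some $p\in P$, to
$$
X_p:=\{x\mid\dist(xD,p)\le1/2-1/(12m)\}.
$$
Let $x_1,\ldots,x_\ell$ be a maximal subset of $X_p$ with pairwise Hamming
distances $\ge n^{1-\theta}$. Let $v_i$ and $v$ be $x_iD$ and $p$ written
as unit vectors with entries $\pm N^{-1/2}$. Then
$\langle v_i,v\rangle\ge1/(6m)$, and $\langle v_i,v_j\rangle\le1/n$ for
$i\ne j$. By Cauchy--Schwarz,
$$
\ell^2/(36m^2)\le\|v_1+\cdots+v_\ell\|^2\le\ell+\ell^2/n.
$$
For large $n$ we have $72m^2\le n$, and hence $\ell\le72m^2\le n$. By
maximality, $X_p$ is covered by $n$ Hamming balls of radius
$n^{1-\theta}=n^{\beta-\epsilon/2}$. A ball of radius $d$ has at most
$(n+1)^d$ points. So, for large $n$, the number of violating $x$ is at most
\[
2^{2n^{3\beta/4}}\cdot n\cdot(n+1)^{n^{\beta-\epsilon/2}}\le2^{n^\beta}.
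\qedhere
\]
\end{proof}

A parity of $w$ variables, or its negation, has a formula of size
$\le4w^2$. Substituting these formulas for the literals of a formula $F$ of
size $\le m$ gives a formula for $x\mapsto F(xE)$ of size
\begin{equation}\label{eq:subst}
\le4m\cdot w(E)^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
Apply Proposition~\ref{prop:samp} with $\epsilon/4$ in place of $\epsilon$.
We may assume $\gamma\le\epsilon/4$. Let $F$ be an instance of $\CAPP$.
After adding dummy variables, $F$ has $m$ variables and size $\le m$ for a
large $m$. Put $n:=\lceil m^{1/\gamma}\rceil$ and output the list of the
formulas $F(xE)$. By~\eqref{eq:subst} they have size
$\le4n^{2-2\beta+3\epsilon/4}\le n^{2-2\beta+\epsilon}$. Let $A$ be the set
on which $F$ takes its majority value. For all but $2^{n^\beta}$ inputs
$x$, a fraction $\ge3/4-1/12=2/3$ of the listed formulas take this value.
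\end{proof}

\section{Dispersers}\label{sec:disp}

Sections~\ref{sec:sketch} and~\ref{sec:grid} supply the two ingredients of
Theorem~\ref{thm:disp}, and Section~\ref{sec:constr} combines them.

\subsection{Sketches}\label{sec:sketch}

The matrix of Lemma~\ref{lem:am} handles all large distances at once, and
has far more columns than we can afford. For distances between $d$ and
$2d$, about $d$ columns are enough. We use the expanders of Guruswami,
Umans and Vadhan.

\begin{lemma}[\cite{guv}]\label{lem:guv}
Let $\alpha>0$. Given $2\le K\le n$, one can compute in time $n^{O(1)}$ a
bipartite multigraph with $n$ left vertices, each of degree
$\Delta\le(\log n)^{O(1)}$, and at most $\Delta^2K^{1+\alpha}$ right
vertices, such that every set $Z$ of at most $K$ left vertices has at least
$3\Delta|Z|/4$ neighbors.
\end{lemma}

\begin{lemma}\label{lem:sketch}
Let $\alpha>0$. Given a large enough $n$ and integers $1\le d\le n$ and
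$N\ge dn^\alpha$, one can compute in time $(nN)^{O(1)}$ an $n\times N$
matrix $S$ of weight $\le2n/d$ such that
$$
d\le|z|\le2d\quad\Longrightarrow\quad|zS|\ge n^{-\alpha}N.
$$
\end{lemma}

\begin{proof}
Take the graph of Lemma~\ref{lem:guv} for $\alpha/2$ and
$K:=\min\{2d,n\}$. Let $Z$ be the support of a string $z$ with
$d\le|z|\le2d$. Call a right vertex {\em unique} if exactly one edge joins
it to $Z$. There are $\Delta|Z|$ edges leaving $Z$, and they reach at least
$3\Delta|Z|/4$ vertices. Hence at least $\Delta|Z|/2\ge d/2$ vertices are
unique.

Let $w:=\lceil n/d\rceil\le2n/d$. Split each right vertex of degree $e$
into $\lceil e/w\rceil$ vertices of degree $\le w$. This does not decrease
the number of unique vertices, for any $Z$. The number $M$ of right
vertices now satisfies
$$
M\le2\Delta^2dn^{\alpha/2}+\Delta n/w\le3\Delta^2dn^{\alpha/2}\le N.
$$
The $n\times M$ adjacency matrix $S'$, taken modulo 2, has weight $\le w$.
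Each unique vertex contributes a one to $zS'$, so $|zS'|\ge d/2$. Let $S$
consist of $\lfloor N/M\rfloor\ge N/(2M)$ copies of $S'$ side by side,
filled up with zero columns. Then
$|zS|\ge N/(12\Delta^2n^{\alpha/2})\ge n^{-\alpha}N$.
\end{proof}

\subsection{Grids}\label{sec:grid}

View a string $y$ of length $b^r$ as a function $[b]^r\to\bits$. A {\em
line} of $y$ is a string in $\bits^b$ obtained by fixing all but one of the
$r$ arguments. There are $rb^{r-1}$ ways to do so. For $T\subseteq\bits^b$
let $T^{\otimes r}$ be the set of those $y$ whose lines all belong to $T$.

The following is an approximate version of the reconstruction
in~\cite{mv}. It assumes nothing about the distances within $T$.

\begin{lemma}\label{lem:grid}
Let $T\subseteq\bits^b$ have size $\le2^h$, where $h\ge1$. Let $\eta>0$ and
let $t\ge hr^2/\eta^2$ be an integer. There is a map
$\varphi:T^{\otimes r}\to\bits^{t^r}$ such that
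$$
\varphi(y)=\varphi(y')\quad\Longrightarrow\quad\dist(y,y')<\eta.
$$
\end{lemma}

\begin{proof}
We first find $I=(i_1,\ldots,i_t)\in[b]^t$ such that
\begin{equation}\label{eq:approx}
\dist(u,v)<\dist(u_I,v_I)+\eta/r\qquad\text{for all }u,v\in T.
\end{equation}
By Hoeffding's inequality, a random tuple fails for a given pair $u,v$ with
probability at most $\exp(-2t\eta^2/r^2)\le e^{-2h}$. There are at most
$2^{2h}$ pairs, so $I$ exists. Let $\varphi(y)$ list the values
$y(i_{j_1},\ldots,i_{j_r})$ for all $j_1,\ldots,j_r\in[t]$.

Let $y,y'\in T^{\otimes r}$ with $\varphi(y)=\varphi(y')$. For
$0\le j\le r$ choose a random point of $[b]^r$ with independent
coordinates: the first $j$ are random entries of $I$, and the others are
uniform in $[b]$. Let $p_j$ be the probability that $y$ and $y'$ differ at
this point. Then $p_0=\dist(y,y')$ and $p_r=0$.

The experiments for $p_{j-1}$ and $p_j$ differ only in coordinate $j$.
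Fixing the other coordinates selects a line $u$ of $y$ and a line $v$ of
$y'$, both in $T$. The two conditional probabilities are $\dist(u,v)$ and
$\dist(u_I,v_I)$. Averaging~\eqref{eq:approx} gives $p_{j-1}<p_j+\eta/r$.
Hence $p_0<\eta$.
\end{proof}

The map $\varphi$ depends on $T$, but it is used only for counting and need
not be computed.

\subsection{Construction}\label{sec:constr}

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
We may assume $\epsilon\le1$. Apply Proposition~\ref{prop:samp} with
$\beta/8$ in place of $\beta$, ignoring its weight bound. This gives
constants $\gamma_0>0$ and $c\ge1$ and, for large $b$ and
$m\le b^{\gamma_0}$, a list $\mathcal G$ of at most $b^c$ matrices. Since
$1/2>1/12$, this list is a $(b,m,b^{\beta/8})$-disperser. Put
$$
R:=\lceil8(c+1)/\epsilon\rceil,\qquad\alpha:=\beta/(8R),\qquad
\gamma:=2\gamma_0/R,\qquad b:=\lceil n^{2/R}\rceil.
$$
Then $m\le n^\gamma$ implies $m\le b^{\gamma_0}$. Moreover,
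$\alpha\le\epsilon/8$ and $b^{c+1}=O(n^{\epsilon/4})$.

Let $d_0$ be the largest power of 2 that is $\le n^\beta/(2\log(n+1))$. A
{\em scale} is a power of two $d$ with $d_0\le d\le n$. There are at most
$\log n+1$ scales. For a scale $d$ let $r_d$ be the least integer with
$b^{r_d}\ge dn^\alpha$. As $1<dn^\alpha\le n^2\le b^R$, we have
$1\le r_d\le R$. Let $S_d$ be the matrix of Lemma~\ref{lem:sketch} for
$\alpha$, $d$ and $N:=b^{r_d}$.

The list $\mathcal E$ has one matrix for each scale $d$, each of the
$r_db^{r_d-1}$ positions of a line in $[b]^{r_d}$, and each
$G\in\mathcal G$. It is the matrix of the following linear map on input
$x$:
\begin{enumerate}\itemsep=0pt
\item compute the sketch $y:=xS_d$;
\item let $u\in\bits^b$ be the line of $y$ at the given position;
\item output $uG$.
\end{enumerate}
Clearly, $\mathcal E$ is computable in time $n^{O(1)}$.\medskip

\noindent{\em Claim 1:} $\mathcal E$ obeys the two weight bounds.\medskip

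\noindent{\em Proof of Claim 1:} A column of a matrix at scale $d$ is a sum
of at most $b$ columns of $S_d$. So the matrix has weight at most
$$
2bn/d\le2bn/d_0\le8bn^{1-\beta}\log(n+1)\le n^{1-\beta+\epsilon}.
$$
By the minimality of $r_d$, there are at most $R\,dn^\alpha b^c$ matrices
at scale $d$. Their weights sum to at most $2Rn^{1+\alpha}b^{c+1}$,
whatever $d$ is. The total weight is therefore
$O(n^{1+3\epsilon/8}\log n)\le n^{1+\epsilon}$.\hfill$\dashv$\medskip

\noindent{\em Claim 2:} $\mathcal E$ is an $(n,m,n^\beta)$-disperser.\medskip

\noindent{\em Proof of Claim 2:} Let $\mu(A)\ge1/2$, and let $X$ be the set
of $x$ with $xE\notin A$ for all $E\in\mathcal E$. The set
$$
T:=\{u\in\bits^b\mid uG\notin A\text{ for all }G\in\mathcal G\}
$$
has size $\le2^h$ for $h:=b^{\beta/8}$. By construction,
$xS_d\in T^{\otimes r_d}$ for every $x\in X$ and every scale $d$. Apply
Lemma~\ref{lem:grid} with $r:=r_d$, $\eta:=n^{-\alpha}$ and
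$t:=\lceil hR^2n^{2\alpha}\rceil$ to get a map $\varphi_d$. Its values have
length at most
$$
t^R=O\big(b^{R\beta/8}\cdot n^{2\alpha R}\big)
=O\big(n^{\beta/4}\cdot n^{\beta/4}\big).
$$
For $x\in X$ let $\Phi(x)$ be the concatenation of the strings
$\varphi_d(xS_d)$ over all scales $d$. It has length
$O(n^{\beta/2}\log n)\le n^\beta/2$.

Suppose $x,x'\in X$ and $|x+x'|\ge d_0$. Some scale $d$ satisfies
$d\le|x+x'|<2d$. Then $\dist(xS_d,x'S_d)\ge\eta$ by
Lemma~\ref{lem:sketch}, and so $\Phi(x)\ne\Phi(x')$ by
Lemma~\ref{lem:grid}. Thus each fiber of $\Phi$ lies in a Hamming ball of
radius $d_0$, and
$$
|X|\le2^{n^\beta/2}\cdot(n+1)^{d_0}\le2^{n^\beta}.
$$
This proves the claim and the theorem.
\end{proof}

\begin{remark}\label{rem:samplers}
No sampler can replace this disperser. Suppose that a list satisfies the
sampling property of Proposition~\ref{prop:samp}, with $m\ge3$, and
consider $A=\{0^m\}$. The common kernel of the matrices has at most
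$2^{n^\beta}$ elements, so there are at least $(n-n^\beta)/m$ matrices.

Let $k:=\lfloor n^\beta\rfloor+1$. A matrix of weight $\le n/(2mk)$ ignores
all positions of a random $k$-element set with probability $\ge1/2$. If
half of the matrices were that light, then a quarter of them would vanish
on all $2^k$ strings supported on some such set. This is impossible because
$1/4-1/8>1/12$. Hence $\sum_Ew(E)^2=\Omega(n^{3-2\beta}/m^3)$, whereas
Theorem~\ref{thm:disp} achieves $n^{2-\beta+2\epsilon}$.
\end{remark}

\section{Above the threshold}\label{sec:above}

\begin{proof}[Proof of Theorems~\ref{thm:main}~(b) and~\ref{thm:bp}]
In each model, the identity reduces $\QD_1$ to $\GapSAT$. For the converse,
apply Theorem~\ref{thm:disp} with $\epsilon/4$ in place of $\epsilon$. We
may assume $\gamma\le\epsilon/4$. Let $F$ be an instance of $\GapSAT$,
padded to have $m$ variables and size $\le m$ for a large $m$. Put
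$n:=\lceil m^{1/\gamma}\rceil$, compute the disperser $\mathcal E$, and
output
\begin{equation}\label{eq:or}
F^*(x):=\bigvee_{E\in\mathcal E}F(xE).
\end{equation}
If $F$ is unsatisfiable, then so is $F^*$. If $F$ accepts at least half of
its inputs, then $F^*$ rejects at most $2^{n^\beta}$ inputs, by the
disperser property for $A:=F^{-1}(1)$. By~\eqref{eq:subst}, the formula
$F^*$ has size at most
$$
4m\sum_Ew(E)^2\le4m\cdot\max_Ew(E)\cdot\sum_Ew(E)
\le4n^{2-\beta+3\epsilon/4}\le n^{2-\beta+\epsilon}.
$$
A parity of $w$ variables has a $B_2$-formula of size $w$ and a branching
program of size $\le2w$. In both models, the size of a disjunction is at
most the sum of the sizes. So there $F^*$ has size
$\le2m\sum_Ew(E)\le2n^{1+\epsilon/2}\le n^{1+\epsilon}$.
\end{proof}

A set of strings {\em hits} a formula if it contains an input that the
formula accepts.

\begin{corollary}\label{cor:black}
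Let $0<\beta<1$ and $\epsilon>0$. Suppose one can compute in time
$n^{O(1)}$ a set $H_n\subseteq\bits^n$ that hits all YES instances of
$\QD_1[n^{2-\beta+\epsilon},n^\beta]$ in $n$ variables. Then one can
compute in time $m^{O(1)}$ a set that hits all YES instances of $\GapSAT$
with $m$ variables and size $\le m$. Moreover, $\CAPP\in\PT$.
\end{corollary}

\begin{proof}
By~\eqref{eq:or}, the set $\{xE\mid x\in H_n,\ E\in\mathcal E\}$ is as
required. The last statement follows by an argument of Goldreich, Vadhan
and Wigderson~\cite{gvw}. We recall it to show that it stays within
formulas.

Let $F$ be an instance of $\CAPP$ with $\ell$ variables and size $\le\ell$,
for a large $\ell$. The majority of $O(\log\ell)$ independent copies of $F$
is a formula $F'$ of size $\ell^{O(1)}$ that takes the minority value of
$F$ with probability $\le1/(2\ell)$. Compute a set $H$ of $\ell^{O(1)}$
inputs to $F'$ that hits all YES instances of $\GapSAT$ in these variables
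that are at most $\ell$ times as large as $F'$.

For $c\in\bits$ run the following procedure, starting with $V:=H$. While
$V\ne\emptyset$, find $u\in H$ with $F'(u+v)=c$ for at least half of the
$v\in V$, and delete these $v$ from $V$. Fail if there is no such $u$.

A successful run uses a set $U$ of at most $\log|H|+1\le\ell$ strings $u$,
and $H$ does not hit the formula $\bigwedge_{u\in U}[F'(u+v)\ne c]$ in the
variables $v$. If $c$ were the minority value, this formula would accept at
least half of its inputs. So $c$ is the majority value.

It remains to see that one of the two runs succeeds. Suppose the run for
$c$ fails at $V$. For each nonempty $V'\subseteq H$, more than half of the
pairs $(u,v)\in V'\times V$ have $F'(u+v)=1-c$. So some $v\in V$ has
$F'(v+u)=1-c$ for more than half of the $u\in V'$. Hence the run for $1-c$
never fails.
\end{proof}

\section{Below the threshold}\label{sec:below}

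It remains to prove Theorem~\ref{thm:main}~(a). As in~\cite{cjw}, we apply
a pseudorandom restriction that leaves somewhat more than $n^\beta$
variables free. At size $n^{2-2\beta}$ the formula then shrinks to about
constant size. We observe that less is needed: it suffices that the
restricted formula has far fewer leaves than free variables.

\subsection{Preliminaries}

A {\em restriction} is a map $\rho:[n]\to\{0,1,*\}$, and its {\em stars}
are the $i$ with $\rho(i)=*$. The function $f\res\rho$ results from $f$ by
fixing all other variables according to $\rho$. The composition $\rho\rho'$
applies $\rho'$ to the stars of $\rho$. A {\em $q$-random} restriction
takes the values $*,0,1$ with probabilities $q,(1-q)/2,(1-q)/2$,
independently for all variables.

We use the shrinkage theorem of H\aa stad~\cite{has} in the form due to
Tal~\cite{tal}, and a decomposition lemma from~\cite{imz,tal}.

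\begin{lemma}\label{lem:facts}
There is a constant $c_0\ge1$ such that for every Boolean function $f$:
\begin{enumerate}\itemsep=0pt
\item[(a)] $\E[L(f\res\rv\rho)]\le c_0\big(q^2L(f)+q\sqrt{L(f)}\big)$ for a
$q$-random restriction $\rv\rho$;
\item[(b)] for every integer $\kappa\ge1$, $f$ is a read-once formula
applied to at most $c_0(L(f)/\kappa+1)$ functions $g$, each with
$L(g)\le\kappa$.
\end{enumerate}
\end{lemma}

That shrinkage can be had with only polynomially many restrictions is due
to Chen, Jin and Williams~\cite{cjw}, building on~\cite{imz}. The next two
lemmas are a version of their result, and we claim no novelty for them. We
include proofs to have the exact form we need. Put
$\lambda:=\lceil\log n\rceil$, and let $q$ be the power of 2 with
$\lambda^{-1/4}\le q<2\lambda^{-1/4}$.

\begin{lemma}\label{lem:round}
There is a constant $c_1\ge1$ such that for large $n$ one can compute in
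time $n^{O(1)}$ a list of at most $\lambda^{15}$ restrictions whose random
member $\rv\rho$ satisfies
\begin{enumerate}\itemsep=0pt
\item[(a)] $|\Pr[\rv\rho(i)=*]-q|\le\lambda^{-4}$ and
$\Pr[\rv\rho(i)=\rv\rho(j)=*]\le q^2+2\lambda^{-4}$ for all $i\ne j$;
\item[(b)] $\E[L(f\res\rv\rho)]\le c_1(q^2L(f)+1)$ for all
$f:\bits^n\to\bits$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa:=q^{-2}\le\sqrt\lambda$, and let $\F$ be a field of
characteristic 2 with $\lambda^5\le|\F|<2\lambda^5$. Assign to the
$i\in[n]$ distinct polynomials $P_i$ over $\F$ of degree $<\lambda$. For
$\rv u$ uniform in $\F$ and $i\ne j$ we have
$\Pr[P_i(\rv u)=P_j(\rv u)]\le\lambda^{-4}$.

Consider restrictions $\tau:\F\to\{0,1,*\}$ of variables indexed by $\F$.
The values of a random polynomial of degree $<\kappa$ yield a random such
restriction $\rv\tau_0$ that is $q$-random on any $\kappa$ variables. Its
sample space has size $|\F|^\kappa=n^{o(1)}$. Call the following
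$[0,1]$-valued functions of $\tau$ {\em tests}: the indicators of
$\tau(v)=\tau(v')=*$ for $v,v'\in\F$, possibly equal, and
$L(g\res\tau)/\kappa$ for each function $g$ of these variables with
$L(g)\le\kappa$. There are $2^{O(\kappa\log\lambda)}=n^{o(1)}$ tests, and
exhaustive search evaluates each in time $n^{o(1)}$.

By Hoeffding's inequality, the average of a test over $\lambda^9$
independent samples of $\rv\tau_0$ deviates from its expectation by more
than $\lambda^{-4}$ with probability $\le2e^{-2\lambda}\le2/n^2$. So some
list of $\lambda^9$ samples has error $\le\lambda^{-4}$ on all tests. The
method of conditional expectations~\cite{rag} finds one in time $n^{O(1)}$.
Let $\rv\tau$ be a random member of it, independent of $\rv u$, and put
$\rv\rho(i):=\rv\tau(P_i(\rv u))$. This gives at most
$2\lambda^{14}\le\lambda^{15}$ restrictions, and (a) holds.

For (b), first let $L(g)\le\kappa$. With probability
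$\ge1-\kappa^2\lambda^{-4}$, the map $i\mapsto P_i(\rv u)$ is injective on
the at most $\kappa$ variables of $g$. For each such value of $\rv u$, the
quantity $L(g\res\rv\rho)/\kappa$ is a test evaluated at $\rv\tau$. By
Lemma~\ref{lem:facts}~(a), this test has expectation $\le2c_0/\kappa$ under
$\rv\tau_0$. For the other values of $\rv u$ use
$L(g\res\rv\rho)\le\kappa$. Altogether,
$$
\E[L(g\res\rv\rho)]\le2c_0+\kappa\lambda^{-4}+\kappa^3\lambda^{-4}\le2c_0+1.
$$
Summing over the functions $g$ of Lemma~\ref{lem:facts}~(b) proves (b) with
$c_1:=c_0(2c_0+1)$.
\end{proof}

\begin{lemma}\label{lem:restr}
Let $0<\theta<1$. In time $n^{O(1)}$ one can compute a list of restrictions
whose random member $\rv\rho$ has at least $n^{1-\theta}/2$ stars with
probability $1-o(1)$ and satisfies, for all $f:\bits^n\to\bits$,
$$
\E[L(f\res\rv\rho)]\le n^{-2\theta+o(1)}L(f)+2c_1.
$$
\end{lemma}

\begin{proof}
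Let $t$ be maximal with $p:=q^t\ge n^{-\theta}$. Then
$t=O(\lambda/\log\lambda)$ and $p=n^{-\theta+o(1)}$. Let $\rv\rho$ be the
composition of $t$ independent restrictions from Lemma~\ref{lem:round}.
There are at most $\lambda^{15t}=n^{O(1)}$ outcomes. As $c_1q^2\le1/2$ for
large $n$, induction on the number of rounds gives
$$
\E[L(f\res\rv\rho)]\le(c_1q^2)^tL(f)+2c_1,
$$
and $c_1^t=n^{o(1)}$.

A position is a star of $\rv\rho$ exactly if it is one in every round. The
errors in Lemma~\ref{lem:round}~(a) are at most $\lambda^{-3}$ relative to
$q$ and $q^2$, and $t=O(\lambda)$. So a position is a star with probability
$(1\pm o(1))p$, and two distinct positions are stars with probability
$\le(1+o(1))p^2$. The number of stars thus has expectation $(1\pm o(1))pn$
and, since $pn\to\infty$, variance $o(p^2n^2)$. Chebyshev's inequality
finishes the proof.
\end{proof}

\subsection{The algorithm}

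Theorem~\ref{thm:main}~(a) follows by taking a majority vote over the list
provided by the next theorem. In particular, this list hits all YES
instances.

\begin{theorem}\label{thm:alg}
Let $0<\beta<1$ and $\epsilon>0$. In time $n^{O(1)}$ one can compute a list
$H_n$ of $n$-bit strings with the following property. If a formula $F$ of
size $\le n^{2-\beta-\epsilon}$ takes the value $c$ on all but at most
$2^{n^\beta}$ inputs, then it takes the value $c$ on a fraction $1-o(1)$ of
$H_n$.
\end{theorem}

\begin{proof}
We may assume $\epsilon<1-\beta$. Apply Lemma~\ref{lem:restr} with
$\theta:=1-\beta-\epsilon/4$. For each listed restriction $\rho$ put into
$H_n$ the string $x_\rho$ that results from replacing each $*$ by 0. We
have
$$
\E[L(F\res\rv\rho)]\le n^{-2+2\beta+\epsilon/2+o(1)}\cdot
n^{2-\beta-\epsilon}+2c_1=o(n^\beta).
$$
By Markov's inequality and Lemma~\ref{lem:restr}, a fraction $1-o(1)$ of
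the restrictions $\rho$ satisfy $L(F\res\rho)\le n^\beta$ and have at
least $n^{\beta+\epsilon/4}/2>2n^\beta$ stars.

Fix such a $\rho$. The function $F\res\rho$ depends on at most $n^\beta$
variables, so it ignores more than $n^\beta$ stars. Changing $x_\rho$ in
these positions does not change the value of $F$. Hence $F$ takes the value
$F(x_\rho)$ on more than $2^{n^\beta}$ inputs, and so $F(x_\rho)=c$.
\end{proof}

\begin{remark}
The same list yields Theorem~\ref{thm:cjw}~(a) for $\PQD$ as defined here.
Let $\rv F$ be a random member of an instance of size
$n^{2-2\beta-\epsilon}$, with correct answer $c$. Now
$\E[L(\rv F\res\rv\rho)]=O(1)$. So a fraction $1-o(1)$ of the $\rho$ have
at least $n^{\beta+\epsilon/4}/2$ stars and satisfy
$\E[L(\rv F\res\rho)]\le\log n$. For such a $\rho$, let $J$ consist of the
$\lfloor n^\beta\rfloor+1$ stars on which $\rv F\res\rho$ is least likely
to depend. It depends on some star in $J$ with probability $o(1)$. Some
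string that agrees with $x_\rho$ outside $J$ is not exceptional, so
$\Pr[\rv F(x_\rho)=c]\ge2/3-o(1)$.
\end{remark}

\paragraph{Discussion} The two thresholds have a common explanation. With
$2^{n^\beta}$ exceptional inputs, the finest scale that error reduction has
to resolve is $d\approx n^\beta$. One parity at this scale costs
$(n/d)^2=n^{2-2\beta}$ leaves. A probabilistic formula pays for only a few
such parities at a time. An ordinary formula pays for a whole sketch of
about $d$ of them, which makes $n^{2-\beta}$.

We leave open whether the two-sided problem $\CAPP$ reduces to
$\QD[n^{2-\beta+\epsilon},n^\beta]$. For ordinary formulas we derive
$\GapSAT\in\PT$ from any polynomial-time algorithm above the threshold, but
$\CAPP\in\PT$ only from a black-box one. By Remark~\ref{rem:samplers},
taking a majority over a linear sampler is too expensive for this purpose.

\begin{thebibliography}{99}\small\itemsep=0pt
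\bibitem{am} A.~Atserias and M.~M\"uller. Simple general magnification of
circuit lower bounds. arXiv preprint, 2025.
\bibitem{bg} A.~Bogdanov and S.~Guo. Sparse extractor families for all the
entropy. ITCS 2013.
\bibitem{cjw} L.~Chen, C.~Jin and R.~R.~Williams. Sharp threshold results
for computational complexity. STOC 2020; ECCC TR20-065.
\bibitem{ct} L.~Chen and R.~Tell. Bootstrapping results for threshold
circuits ``just beyond'' known lower bounds. STOC 2019.
\bibitem{cl} K.~Cheng and X.~Li. Randomness extraction in $\mathsf{AC}^0$
and with small locality. RANDOM 2018; arXiv:1602.01530.
\bibitem{dt} A.~De and L.~Trevisan. Extractors using hardness
amplification. RANDOM 2009.
\bibitem{ghkpv} A.~G\'al, K.~A.~Hansen, M.~Kouck\'y, P.~Pudl\'ak and
E.~Viola. Tight bounds on computing error-correcting codes by bounded-depth
circuits with arbitrary gates. IEEE Trans.\ Inf.\ Theory 59, 2013.
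\bibitem{gvw} O.~Goldreich, S.~Vadhan and A.~Wigderson. Simplified
derandomization of BPP using a hitting set generator. In {\em Studies in
Complexity and Cryptography}, LNCS 6650, 2011.
\bibitem{gw} O.~Goldreich and A.~Wigderson. On derandomizing algorithms
that err extremely rarely. STOC 2014.
\bibitem{guv} V.~Guruswami, C.~Umans and S.~Vadhan. Unbalanced expanders
and randomness extractors from Parvaresh--Vardy codes. J.~ACM 56, 2009.
\bibitem{has} J.~H\aa stad. The shrinkage exponent of De Morgan formulas
is~2. SIAM J.~Comput.\ 27, 1998.
\bibitem{hlw} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and
their applications. Bull.\ AMS 43, 2006.
\bibitem{imz} R.~Impagliazzo, R.~Meka and D.~Zuckerman. Pseudorandomness
from shrinkage. J.~ACM 66, 2019.
\bibitem{mv} P.~B.~Miltersen and N.~V.~Vinodchandran. Derandomizing
Arthur--Merlin games using hitting sets. Comput.\ Complexity 14, 2005.
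\bibitem{mw} C.~Murray and R.~Williams. Circuit lower bounds for
nondeterministic quasi-polytime: an easy witness lemma for NP and NQP.
STOC 2018.
\bibitem{nn} J.~Naor and M.~Naor. Small-bias probability spaces: efficient
constructions and applications. SIAM J.~Comput.\ 22, 1993.
\bibitem{nw} N.~Nisan and A.~Wigderson. Hardness vs randomness.
J.~Comput.\ Syst.\ Sci.\ 49, 1994.
\bibitem{rag} P.~Raghavan. Probabilistic construction of deterministic
algorithms: approximating packing integer programs. J.~Comput.\ Syst.\
Sci.\ 37, 1988.
\bibitem{su} R.~Shaltiel and C.~Umans. Simple extractors for all
min-entropies and a new pseudorandom generator. J.~ACM 52, 2005.
\bibitem{tal} A.~Tal. Shrinkage of De Morgan formulae by spectral
techniques. FOCS 2014.
\bibitem{tell} R.~Tell. Quantified derandomization: how to find water in
the ocean. Found.\ Trends Theor.\ Comput.\ Sci.\ 15(1), 2022.
\bibitem{tre} L.~Trevisan. Extractors and pseudorandom generators.
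J.~ACM 48, 2001.
\end{thebibliography}
\end{document}
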